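# Quantum deformations of the algebras of affine curves and reductions of the KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum central system is solved for the algebras of all affine curves with one place at infinity. The answer is determined by the semigroup $S$ of pole orders. If $S$ is ordinary, every normalized point of a Birkhoff stratum of the Sato Grassmannian gives a deformation. If $S$ is not ordinary, every deformation has a spectral curve: the corresponding point has finite codimension in a vector bundle on this curve and obeys a finite rank condition. These conditions are also sufficient. For non-ordinary symmetric semigroups only the hidden KdV hierarchy survives. In particular, the algebra of a plane $(n,m)$-curve with $m>n\ge3$ has no nontrivial quantum deformations.

## 1. Introduction

Many integrable hierarchies can be read as deformation equations for a multiplication table

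$$\mathbf P_j\mathbf P_k=C_{jk}^l(x)\mathbf P_l,\tag{1.1}$$

with one parameter $x^j$ for each element of a commuting basis. The coisotropic deformations of Konopelchenko and Magri [1] lead in this way to dispersionless hierarchies. Their quantum version was introduced by Konopelchenko [2] (see also [3]). There (1.1) is replaced by the linear system

$$\hbar\,\partial_j\partial_k\Psi=C_{jk}^l\,\partial_l\Psi,\qquad \partial_j=\partial/\partial x^j,\tag{1.2}$$

whose compatibility condition is the quantum central system (QCS)

$$\hbar\,\partial_lC_{jk}^n-\hbar\,\partial_jC_{kl}^n+C_{jk}^mC_{lm}^n-C_{kl}^mC_{jm}^n=0.\tag{1.3}$$

By itself, (1.3) only says that a connection is flat. Soliton equations appear when the leading part of the table is kept fixed. In [2] this was worked out for one infinite-dimensional algebra, the polynomials in a Faà di Bruno basis. For it the QCS becomes the central system of Falqui, Magri and Pedroni [4], and hence the KP hierarchy.

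Polynomials are the functions on the simplest affine curve. For a general curve with one place at infinity, the basis is labelled by a numerical semigroup $S$, and one is led to the Birkhoff strata of the Sato Grassmannian [5,6]. Flows on these strata were constructed under the name of hidden hierarchies, in [7] for KdV and in [8] for KP. The paper [8] also studies their Gelfand–Dickey reductions, with the reduction imposed in advance. Algebras contained in the strata, and their dispersionless deformations, were studied in [9]. To our knowledge, these works do not determine which points of a higher stratum give solutions.

In this paper we answer that question and classify the solutions of the QCS for every $S$. Let $F$ be the largest integer not in $S$. Call $s\in S$ *small* if $0<s<F$, and call $S$ *ordinary* if it has no small elements.

1. Quantum deformations correspond to certain subspaces $W\subset\mathbb C((z^{-1}))$ that contain $1$ and have order set $S$. For ordinary $S$ all such subspaces occur (Proposition 2.2).
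2. For non-ordinary $S$, a subspace occurs if and only if it has finite codimension in a module over the ring of an affine curve and finitely many matrices satisfy a rank bound (Theorem 4.3). No curve, reduction or convergence is assumed beforehand.
3. For non-ordinary symmetric $S$, all deformations are trivial unless $2\in S$. In that case they are exactly the solutions of the hidden KdV hierarchy (Theorem 5.1).

The case treated in [2] is $S=\{0,1,2,\dots\}$. Statement 1 extends known facts about that case [4,10]. The main results are statements 2 and 3. Their proofs use computation modulo operators of finite rank, as in Tate [11], and almost invariant subspaces, which are familiar from the constrained KP hierarchy [12].

Section 2 relates the QCS to the Grassmannian. Section 3 proves a finiteness property of the flows with small indices. The spectral curve and the classification are obtained in Section 4, and symmetric semigroups are treated in Section 5.

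## 2. Quantum deformations and Birkhoff strata

Let $S\subset\mathbb Z_{\ge0}$ be a semigroup that contains $0$ and has finite complement. All integers outside $S$, including the negative ones, are called gaps. Latin indices of $C_{jk}^l$ run over $S$.

We fix $\hbar\neq0$ and rescale $x$ so that $\hbar=1$. The element $\mathbf P_0$ is the unity, so the structure constants do not depend on $x^0$ [2]. Let $R$ be the ring of formal power series over $\mathbb C$ in the $x^j$, $j>0$.

**Definition.** A *quantum deformation of type $S$* is a solution $C_{jk}^l=C_{kj}^l\in R$ of (1.3) with

$$C_{0k}^l=\delta_k^l,\qquad C_{jk}^{j+k}=1,\qquad C_{jk}^l=0\quad(l>j+k).$$

Two deformations are *equivalent* if their systems (1.2) are related by a triangular change $\tilde x^l=x^l+\varphi^l$, where $\varphi^l(0)=0$ and $\varphi^l$ depends only on the $x^m$ with $m>l$. A deformation is *trivial* if it is equivalent to a constant one.

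Triangular changes preserve this class, since $\partial_j$ equals $\tilde\partial_j$ plus a combination of the $\tilde\partial_l$ with $l<j$.

Let $M$ be the free $R$-module with basis $\mathbf P_j$. Put $C_j\mathbf P_k=C_{jk}^l\mathbf P_l$ and $\nabla_j=\partial_j+C_j$. The QCS says that $[\nabla_j,\nabla_k]=0$, that is,

$$[\nabla_j,C_n]=\partial_nC_j,\qquad [C_n,C_m]=\partial_mC_n-\partial_nC_m.\tag{2.1}$$

The *order* of a Laurent series in $z^{-1}$ is its highest power of $z$, and $\mathbf P_j$ has order $j$. We write $T=O(d)$ if the operator $T$ raises orders by at most $d$. Thus $C_j=O(j)$ and $\partial_nC_j=O(j-1)$.

**Proposition 2.1.** *For every quantum deformation of type $S$ there are series $v_j=z^j+\dots\in R((z^{-1}))$, with $v_0=1$, such that*

$$\partial_jv_k+v_jv_k=C_{jk}^lv_l.\tag{2.2}$$

*They are unique up to a change $z\to z+c_0+c_1z^{-1}+\dots$ with constant $c_i$.*

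We call the $v_j$ *currents*. For $S=\mathbb Z_{\ge0}$ the proposition is a form of the known fact that the Zakharov–Shabat equations imply the existence of a Lax operator [10].

*Proof.* Given a choice of the $v_j$, let $\iota$ be the $R$-linear map $\mathbf P_j\mapsto v_j$, and put $E_n=v_n\iota-\iota C_n$.

*Step 1.* We choose the $v_j$ so that, for each $w\ge1$,

$$E_n=O(n-w)\quad\text{for all sufficiently large }n.\tag{2.3}$$

For $w=1$ take $v_j=z^j$. Assume (2.3) for some $w$, and let $e_n(j)$ be the coefficient of $z^{n+j-w}$ in $E_n\mathbf P_j$. By (2.1),

$$v_nE_m+E_nC_m-v_mE_n-E_mC_n=-\iota[C_n,C_m]=O(\max(m,n)-1).$$

Hence there is $p>\max(F,0)$ such that $\Delta_me_n=\Delta_ne_m$ for $m,n\ge p$, where $\Delta_nf(j)=f(j+n)-f(j)$.

This relation is preserved by $e_n\to e_n-\Delta_nh$ for any function $h:S\to R$. Since $\Delta_p$ is surjective, we can arrange $e_p=0$. Then all $e_n$ are $p$-periodic. A $p$-periodic function is a constant plus $\Delta_{p+1}$ of a $p$-periodic function, so we can also make $e_{p+1}$ constant. Then $\Delta_pe_n=\Delta_{p+1}e_n=0$, and every $e_n$ is constant.

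Return to the original $e_n$, normalize $h(0)=0$, and use $e_n(0)=0$. This gives
$$e_n(j)=h(n+j)-h(n)-h(j).$$
Replacing $v_j$ by $v_j+h(j)z^{j-w}$ gives (2.3) for $w+1$. The corrections converge in powers of $z^{-1}$.

*Step 2.* Fix $j>0$. The operator $\rho_j=\iota\nabla_j-(\partial_j+v_j)\iota$ is $R$-linear, is $O(j-1)$, and kills $\mathbf P_0$. By (2.1) and (2.3), for each $w$ and all large $n$,

$$\rho_jC_n=v_n\rho_j-(\partial_jv_n)\iota+O(n+j-w).$$

Applying this to $\mathbf P_0$ gives

$$\operatorname{ord}(\rho_j\mathbf P_n+\partial_jv_n)\le n+j-w.\tag{2.4}$$

So $T=\rho_j$ satisfies $TC_n=v_nT+(T\mathbf P_n)\iota+O(n+j-w)$. The same relation holds for $T=\eta\,\partial_z\iota$ whenever $\operatorname{ord}\eta\le j$.

Suppose that $T=\rho_j-\eta\,\partial_z\iota$ is $O(d)$, and let $\mu(l)$ be the coefficient of $z^{l+d}$ in $T\mathbf P_l$. The relation gives $\mu(n+l)=\mu(n)+\mu(l)$ for all $l$ and all large $n$. Hence $\mu(l)=l\mu_1$ with $\mu_1\in R$, and adding $\mu_1z^{d+1}$ to $\eta$ lowers $d$. In the limit $\rho_j=\eta_j\partial_z\iota$. By (2.4), $\operatorname{ord}\eta_j\le0$.

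*Step 3.* Put $D_j=\partial_j+\eta_j\partial_z$, so that $\iota\nabla_j=(D_j+v_j)\iota$. The symmetry of $C_{jk}^l$ gives $D_jv_k=D_kv_j$. Flatness then shows that the vector field $[D_j,D_k]$ kills every $v_l$, so it vanishes.

We now construct $\zeta=z+c_0(x)+c_1(x)z^{-1}+\dots$ with $D_j\zeta=0$ for all $j$, term by term. If $D_j\zeta=\theta_jz^{-i}+\dots$, then $\partial_j\theta_k=\partial_k\theta_j$, and we choose $c_i$ with $\partial_jc_i=-\theta_j$. In the variable $\zeta$ the operator $D_j$ acts on coefficients only, and (2.2) follows.

*Uniqueness.* Let two systems of currents first differ by $h(j)z^{j-w}$. Equation (2.2) gives $h(j+k)=h(j)+h(k)$, so $h(j)=jh_1$. For either system $\partial_iv_n=\partial_nv_i$ has order less than $i$. Taking $n$ large gives $\partial_ih_1=0$. The constant change $z\to z+h_1z^{1-w}$ removes the leading difference, and we iterate. $\square$

Put $K=\mathbb C((z^{-1}))$. Let $N\subset K$ consist of the series in which only gaps occur as exponents. Let $\Sigma_S$ be the set of subspaces $W\subset K$ that contain $1$ and whose nonzero elements have exactly the orders in $S$.

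For $W\in\Sigma_S$ we have $K=W\oplus N$. Induction on the degree in $x$ therefore gives a unique $\psi\in W[[x]]$ with $\psi(0)=1$ and

$$\psi=\exp\Big(\sum_{j>0}x^jz^j+f\Big),\qquad f\in N[[x]].\tag{2.5}$$

Set $v_0=1$ and

$$v_j=\partial_j\log\psi=z^j+\sum_{\gamma\notin S}H^j_\gamma(x)z^\gamma .\tag{2.6}$$

We call $W$ *admissible* if $H^j_\gamma=0$ whenever $\gamma>j$. In other words, $\psi^{-1}W$ stays in the stratum along the flows labelled by $S$.

We will use the following fact.

$(*)$ *If $u=\sum u_iz^i\in R((z^{-1}))$ and $u\psi\in W[[x]]$, then $u=\sum_{j\in S}u_jv_j$.*

Indeed, the difference of the two sides lies in $N[[x]]\cap\psi^{-1}W[[x]]$. Its Taylor coefficients of lowest degree lie in $N\cap W=0$.

**Proposition 2.2.** *Equivalence classes of quantum deformations of type $S$ are in bijection with admissible $W\in\Sigma_S$, taken modulo constant changes of $z$. A deformation is trivial if and only if $W$ is a ring. If $S$ is ordinary, every $W\in\Sigma_S$ is admissible.*

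*Proof.* Let $W$ be admissible. Applying $(*)$ to $\psi^{-1}\partial_j\partial_k\psi$ gives (2.2), where $C_{jk}^l$ is the coefficient of $z^l$ in $v_jv_k$. The operators $\partial_j+v_j$ commute, so the QCS holds.

Conversely, take a deformation and its currents. Put $W=\operatorname{span}\{v_j(0)\}$ and $\psi=\exp\int\sum_{j>0} v_j\,dx^j$. By (2.2), $\psi\in W[[x]]$. The coefficients of $z^l$, $l\in S$, in $x^0+\log\psi$ define a triangular change of parameters, which brings $\psi$ to the form (2.5). A triangular change replaces the currents by unitriangular combinations of them, so it preserves their orders and the space $W$. Hence $W$ is admissible, and the uniqueness in Proposition 2.1 gives the bijection.

If $W$ is a ring, then $\psi=\exp\sum x^jv_j(0)$ and the deformation is constant. If the $C_{jk}^l$ are constant, Step 1 above produces constant $v_j$, and (2.4) gives $\eta_j=0$. Then $W$ is a ring by (2.2).

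Finally, for ordinary $S$ no gap exceeds a positive element of $S$. $\square$

For $S=\mathbb Z_{\ge0}$ this recovers the Faà di Bruno structure constants of [2]. For the other ordinary semigroups it gives the hidden KP hierarchies of [8].

## 3. Flows with small indices

In this section $S$ is non-ordinary, $W$ is admissible, and the currents have the form (2.6).

Let $\mathbb F$ be the fraction field of $R$. Put $\mathbb K=\mathbb F((z^{-1}))$ and $V=\operatorname{span}_{\mathbb F}\{v_j\}$. We also write $N$ for the gap series in $\mathbb K$, and let $\pi$ be the projection onto $V$ along $N$. Equation (2.2) says that $\partial_j+v_j$ preserves $V$, and that

$$\partial_jv_k=-(1-\pi)(v_jv_k).\tag{3.1}$$

Let $V^\perp$ be the annihilator of $V$ under the pairing $\operatorname{res}(fg)$, where $\operatorname{res}$ is the coefficient of $z^{-1}$. It is preserved by $\partial_j-v_j$, and it contains

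$$\Omega=z^{-F-1}-\sum_{j>F}H^j_Fz^{-j-1}.$$

Fix a small element $s$ and put

$$t=x^s,\qquad a=v_s,\qquad b_j=\partial_ja=\partial_tv_j .$$

Then $b_j\in N$ and $\operatorname{ord}b_j<s$. Since $\partial_tH^j_F=\partial_jH^s_F=0$, we have

$$\partial_t\Omega=0,\qquad av_j+b_j\in V.\tag{3.2}$$

Differentiate $\operatorname{res}\,\Omega(\partial_jv_k+v_jv_k)=0$ in $t$. The term $\partial_jb_k$ has order less than $F$ and drops out, which leaves

$$\operatorname{res}\,\Omega\,(v_jb_k+v_kb_j)=0.\tag{3.3}$$

**Proposition 3.1.** *The series $b_j$ span a finite-dimensional space over $\mathbb F$.*

*Proof.* Introduce a second variable $\lambda$, and write $\delta g=g(z)-g(\lambda)$. Let $\mathcal R=\mathbb K\otimes_{\mathbb F}\mathbb K$, embedded in $\mathbb K((\lambda^{-1}))$ by $f\otimes g\mapsto f(z)g(\lambda)$. A series in $\lambda^{-1}$ belongs to $\mathcal R$ exactly when its coefficients span a finite-dimensional subspace of $\mathbb K$. The sign $\equiv$ denotes equality modulo $\mathcal R$.

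Consider the kernel of $\pi$ and its $t$-derivative:

$$B=\sum_{j\in S}v_j(z)\lambda^{-j-1},\qquad \dot B=\sum_{j\in S}b_j(z)\lambda^{-j-1}.$$

We must show that $\dot B\in\mathcal R$. Both $\dot B$ and $B-(\lambda-z)^{-1}$ lie in the ring $\mathcal L=\mathbb F[[z^{-1},\lambda^{-1}]][z,\lambda]$, which contains $\mathcal R$. So the interchange $\sigma$ of $z$ and $\lambda$ is defined on $B$ and $\dot B$.

*Step 1: two congruences.* By (3.1), the coefficient of $\lambda^{-k-1}$ in $(\partial_j+\delta v_j)B$ is $-\pi v_j(1-\pi)z^k$. It lies in $V$ and has order at most $F+j$. Hence

$$\partial_jB\equiv-\delta v_j\,B,\qquad \partial_j\sigma B\equiv\delta v_j\,\sigma B.\tag{3.4}$$

For $g=\sum g_iz^i\in\mathbb K$ put $b(g)=\sum_{j\in S}g_jb_j$. The series $\Omega(z)\dot B+\Omega(\lambda)\sigma\dot B$ is the kernel of the bilinear form

$$\operatorname{res}\,\Omega\,\big(f\,b(g)+g\,b(f)\big).$$

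By (3.3) this form vanishes on $V\times V$. It also vanishes when $f$ or $g$ has negative order, because $s<F$. So it has an isotropic subspace of finite codimension, and its rank is finite. Therefore

$$\Omega(z)\dot B+\Omega(\lambda)\sigma\dot B\equiv0.\tag{3.5}$$

*Step 2: a denominator for $B$.* Put $X=\Omega(z)B$ and $X'=\Omega(\lambda)\sigma B$. By (3.2) and (3.4), $\partial_tX\equiv-\delta a\,X$ and $\partial_tX'\equiv\delta a\,X'$. So (3.5) reads

$$\delta a\,(X-X')\equiv0.$$

Differentiating once more in $t$ gives

$$\delta(\partial_ta)\,(X-X')-(\delta a)^2(X+X')\equiv0.$$

Multiplying by $\delta a$ gives $(\delta a)^3(X+X')\equiv0$. Hence $(\delta a)^3X\equiv0$. Since $\Omega(z)$ is invertible in $\mathcal R$,

$$(\delta a)^3B\in\mathcal R,\qquad(\delta a)^2\dot B\in\mathcal R.\tag{3.6}$$

*Step 3: removing the denominator.* By (3.4), the ideal $I=\{r\in\mathcal R:rB\in\mathcal R\}$ is stable under all $\partial_j$. In characteristic zero the same is true of its radical. Consequently
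$$\mathcal D=\{g\in\mathbb K:\delta g\in\sqrt I\}$$
is a subfield of $\mathbb K$ stable under all $\partial_j$. By (3.6) it contains $a$, and hence every $b_j$.

The coefficients of $(\delta a)^2\dot B$ lie in $\mathcal D$ and span a finite-dimensional space. Let $\mathcal D_1$ be the field generated over $\mathbb F$ by these coefficients and $a$. It is finitely generated, and $\dot B\in\mathcal D_1((\lambda^{-1}))$. The ring

$$\mathcal R_1=\mathcal D_1\otimes_{\mathbb F}\mathbb K=\mathcal R\cap\mathcal D_1((\lambda^{-1}))$$

is a localization of a smooth $\mathbb K$-algebra, so it is a normal Noetherian domain. The series $\dot B$ lies in its fraction field.

The elements $\delta g$, $g\in\mathcal D_1$, generate a maximal ideal $\mathfrak m$ of $\mathcal R_1$, the kernel of the substitution $\lambda=z$. Each of them has a power that multiplies $\dot B$ into $\mathcal R_1$, because $\dot B\equiv-\delta a\,B$.

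Suppose that $\dot B\notin\mathcal R_1$. By normality, $\dot B$ has a pole along a prime of height one, and this prime must be $\mathfrak m$. The element $\delta a$ is a uniformizer there, since $\partial_\lambda\delta a=-a'(\lambda)\notin\mathfrak m$. Thus

$$q_1(\delta a)^k\dot B=q_2,\qquad k\ge1,\quad q_1,q_2\in\mathcal R_1\setminus\mathfrak m .$$

But $\dot B\in\mathcal L$, so we may set $\lambda=z$ in this equality. The result is $q_2\in\mathfrak m$, a contradiction. $\square$

## 4. Spectral curve and classification of deformations

Let $Y\subset K$ be a subspace whose orders are bounded below and include all large integers. A subspace of $Y$ has finite codimension exactly when it contains elements of all large orders. Put

$$\mathcal C(Y)=\{g\in K:\dim(gY+Y)/Y<\infty\}.$$

**Lemma 4.1.** *The set $\mathcal C(Y)$ is a field. If it contains an element $c$ of positive order, then $\mathbb C[c]Y$ is a finitely generated $\mathbb C[c]$-module, and $\mathcal C(Y)$ is a finite extension of $\mathbb C(c)$.*

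*Proof.* Clearly $\mathcal C(Y)$ is a ring. For a nonzero $g$ in it, $Y\cap gY$ has all large orders. So it has finite codimension in $Y$, and $g^{-1}\in\mathcal C(Y)$.

Every $y\in Y$ of large order can be written as $cy'+y''$ with $y',y''\in Y$ of lower order. This proves finite generation.

Among the subspaces $Y_1\subset Y$ of finite codimension, choose one for which $\mathbb C(c)Y_1$ has the least dimension over $\mathbb C(c)$. For $g\in\mathcal C(Y)$, the subspace $\{y\in Y_1:gy\in Y_1\}$ has finite codimension, so it has the same span. Thus $\mathbb C(c)Y_1$ is a nonzero vector space over $\mathcal C(Y)$ of finite dimension over $\mathbb C(c)$. $\square$

**Proposition 4.2.** *Let $S$ be non-ordinary and $W$ admissible. Then $\mathcal C(W)$ is the function field of a smooth projective curve $\Gamma$, and the order defines a point $\infty\in\Gamma$. Let $A$ be the ring of regular functions on $\Gamma\setminus\{\infty\}$. Then $v_s\in A\otimes R$ for every small $s$.*

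*Proof.* By (3.2) and Proposition 3.1, $(aV+V)/V$ is finite-dimensional. This property passes from a series $g$ to $\partial_jg$, because

$$(\partial_jg)u=(\partial_j+v_j)(gu)-g(\partial_j+v_j)u .$$

If $g$ has coefficients in $R$, so does the matrix of $(1-\pi)g|_V$, and its rank cannot increase at $x=0$. Hence all Taylor coefficients of $a$ lie in $\mathcal C=\mathcal C(W)$. Since $a(0)$ has order $s>0$, Lemma 4.1 gives the curve $\Gamma$.

It remains to exclude poles of these Taylor coefficients at points $p\ne\infty$. The annihilator $W^\perp\subset K$ has the orders $-\gamma-1$, $\gamma\notin S$. If $gW\subset W+Z$ with $\dim Z<\infty$, then $g(W+Z)^\perp\subset W^\perp$, so $\mathcal C\subset\mathcal C(W^\perp)$. By Lemma 4.1, both $AW$ and $AW^\perp$ are finitely generated $A$-modules.

Put $\omega=\Omega/\psi$. Since $\partial_j-v_j$ preserves $V^\perp$, we have $\omega\in W^\perp[[x]]$. By (3.2),

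$$\partial_t\psi=a\psi,\qquad\partial_t\omega=-a\omega .$$

Choose $\mathcal C$-linear maps $\vartheta,\tilde\vartheta:K\to\mathcal C$ that do not vanish on $\psi(0)$ and $\omega(0)$, respectively. After clearing denominators, $\vartheta(W)$ and $\tilde\vartheta(W^\perp)$ lie in $A$. The nonzero series $\chi=\vartheta\psi$ and $\tilde\chi=\tilde\vartheta\omega$ belong to $A[[x]]$ and satisfy

$$\partial_t\chi=a\chi,\qquad\partial_t(\chi\tilde\chi)=0.$$

Let $u$ be a local parameter at $p$, and set $x^j=0$ for $j>n$, where $n\ge s$ is arbitrary. Then $\chi,\tilde\chi\in\mathcal O[[t]]$, where $\mathcal O$ is the ring of power series in $u$ and the remaining parameters other than $t$.

Both $\mathcal O$ and $\mathcal O[[t]]$ are factorial, and primes of $\mathcal O$ remain prime in $\mathcal O[[t]]$. Since $\chi$ divides the nonzero element $\chi\tilde\chi\in\mathcal O$, we have $\chi=\chi_0e$ with $\chi_0\in\mathcal O$ and $e$ a unit. Therefore $a=\partial_te/e\in\mathcal O[[t]]$.

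So the Taylor coefficients of $a$ lie in the finite-dimensional space $A_{\le s}$ of elements of $A$ of order at most $s$. $\square$

Let $n_s$ be the number of elements of $S$ not exceeding $s$.

**Theorem 4.3.** *Let $S$ be non-ordinary. A subspace $W\in\Sigma_S$ defines a quantum deformation if and only if there is a subalgebra $A\subset K$ such that*

1. *$\dim AW/W<\infty$;*
2. *for every small $s$ and every $w\in W$, the kernel of the map*
$$m_s(w):A_{\le s}\to AW/W,\qquad e\mapsto ew,$$
*has dimension at least $n_s$.*

*One can take for $A$ the ring of the smooth affine curve $\Gamma\setminus\{\infty\}$. Then $AW$ is the module of sections of a vector bundle whose rank divides every small element of $S$.*

Given condition 1, the maps $m_s(w)$ are finite matrices that depend linearly on $w$ through a finite-dimensional quotient of $W$. So condition 2 is the vanishing of finitely many minors.

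*Proof. Necessity of 1.* Take $A$ from Proposition 4.2, fix a small $s$, and put $a_0=v_s(0)$. The series $(\partial_t+a)^k1$ lie in $V$ and in $A\otimes R$. Setting $x=0$ shows that $W\cap A$ has infinitely many orders.

For $e\in A$, multiplication by $e$ maps a subspace of finite codimension in $W\cap A$ into $W\cap A$. So adding $\operatorname{ord}e$ to any sufficiently large order of $W\cap A$ gives another order of $W\cap A$. The semigroup of orders of $A$ is finitely generated. Hence $W\cap A$ has all but finitely many of the orders of $A$, and

$$\dim(W+A)/W<\infty .$$

By (3.2) and Proposition 4.2, $a_0W\subset W+A$. Thus $W+A$ is a $\mathbb C[a_0]$-module. The only pole of $a_0$ is $\infty$, so $A=\sum e_i\mathbb C[a_0]$ for finitely many $e_i\in A$. Therefore $AW\subset A+\sum e_iW$, and condition 1 follows.

*Necessity of 2.* The matrix $m_s(\psi)$ kills the $n_s$ independent elements $v_j$, $j\le s$, because $v_j\psi\in W[[x]]$. So all minors of $m_s(w)$ of size $\dim A_{\le s}-n_s+1$ vanish at $w=e^{x^0}\psi(x)$. The first derivatives of $e^{x^0}\psi$ at the origin span $W$. Hence these minors vanish identically.

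*Sufficiency.* The kernel of $m_s(1)$ is $A_{\le s}\cap W$. By condition 2 it equals the $n_s$-dimensional space $W_{\le s}$. Again by condition 2, the matrix $m_s(\psi)$ over the local ring $R$ has no nonzero minors of size greater than its rank at $x=0$. So every kernel vector at $x=0$ lifts to a kernel vector over $R$.

We obtain $e\in A_{\le s}\otimes R$ with $e\psi\in W[[x]]$ and $e(0)=v_s(0)$. By $(*)$, $e=\sum_{j\le s}e_jv_j$ with $e_s$ a unit. Induction on $s$ gives $\operatorname{ord}v_s=s$ for all small $s$. For $j>F$ the equality $\operatorname{ord}v_j=j$ is automatic. Thus $W$ is admissible.

*The rank.* Take $A$ again from Proposition 4.2, and let $r$ be the greatest common divisor of its orders. Counting orders modulo $s$ shows that $AW$ and $A$ are free $\mathbb C[a_0]$-modules of ranks $s$ and $s/r$. So the torsion-free $A$-module $AW$ has rank $r$. Finally, $r$ divides every small $s$, since $v_s(0)\in A$. $\square$

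In the language of soliton theory, $(A,AW)$ is a Schur pair, which describes commuting ordinary differential operators of rank $r$ [13]. The case $A=\mathbb C[z^r]$ is the Gelfand–Dickey reduction. Passing to a subspace of finite codimension is a Darboux transformation [12,14]. So, for non-ordinary $S$, the hidden KP hierarchy contains only Darboux transforms of reduced solutions. If the small elements are coprime, then $r=1$, and $W$ consists of rational functions on $\Gamma$.

The finite codimension in Theorem 4.3 cannot be dropped. Take $S=\{0,4,6,7,8,\dots\}$ and $A=\mathbb C[z^2,z^7]$. Let $W=\ker\kappa$, where $\kappa$ is any linear functional on $A$ with $\kappa(1)=0$ and $\kappa(z^2)=1$. The only small element is $4$. Condition 2 holds because $\dim A_{\le4}=3$ and $\dim A/W=1$.

Here $\psi=\exp(\sum_{j>0} x^jz^j+\phi z^2)$, where $\phi(x)$ is determined by $\kappa(\psi)=0$ and $\phi(0)=0$. With $\phi_j=\partial_j\phi$, the structure constants are

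$$C_{jk}^l=\delta^l_{j+k}+\phi_k\delta^l_{j+2}+\phi_j\delta^l_{k+2}+\phi_j\phi_k\delta^l_4,\qquad j,k>0.\tag{4.1}$$

Now choose $\kappa(z^j)=2/j!$ for $j>0$. If $eW\subset W$, then $e\in A$, and $\kappa$ vanishes on $(e-c)A$ for some constant $c$. The sequence $1/j!$ obeys no linear recurrence with constant coefficients, so $e=c$. Thus $W$ itself has no nontrivial stabilizer.

## 5. Gorenstein algebras and the KdV hierarchy

The semigroup $S$ is *symmetric* if $j\in S$ is equivalent to $F-j\notin S$. This means that its semigroup algebra is Gorenstein [15]. All semigroups $\langle n,m\rangle$ with two coprime generators are symmetric. The ordinary symmetric semigroups are $\mathbb Z_{\ge0}$ and $\langle2,3\rangle$, and Proposition 2.2 covers them.

**Theorem 5.1.** *Let $S$ be symmetric and non-ordinary.*

1. *If $2\notin S$, every quantum deformation of type $S$ is trivial.*
2. *If $S=\langle2,2g+1\rangle$, $g\ge2$, then $W\in\Sigma_S$ defines a quantum deformation if and only if $z^2W\subset W$ after a constant change of $z$.*

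*Proof.* Let $W$ be admissible, and put $V^*=\Omega^{-1}V^\perp$. No element of $V^\perp$ has order $-j-1$ with $j\in S$. By symmetry, all orders of $V^*$ therefore lie in $S$.

The series $\ell_j=\partial_j\Omega/\Omega$ have negative order. The space $V^*$ contains $1$ and is preserved by $\partial_j-v_j+\ell_j$. Hence the series $v_j-\ell_j$ form a basis of $V^*$. Define an $\mathbb F$-linear map $\ell$ on $V$ by $\ell(v_j)=\ell_j$.

Since $\ell_s=0$ for small $s$, the spaces $V$ and $V^*$ have the same subspace $U$ of elements of order less than $F$. By Proposition 4.2, $U\subset A\otimes\mathbb F$. Note that $A\otimes\mathbb F$ has no nonzero elements of negative order.

We claim that $\ker\ell$ is stable under multiplication by each small current $a=v_s$. Let $w\in\ker\ell$, and put $b=b(w)$. Then $b\in N\cap(A\otimes\mathbb F)$ and $\operatorname{ord}b<s$. By (3.2), $aw+b\in V$, so

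$$aw+b-\ell(aw+b)\in V^*.$$

Next apply $\partial_t-a$ to $v_j-\ell_j$ and use $\partial_t\ell_j=0$. This gives $a(v_j-\ell_j)-b_j\in V^*$. Taking the linear combination that corresponds to $w$, we get

$$aw-b\in V^*.$$

The difference $2b-\ell(aw+b)$ lies in $V^*$ and has order less than $F$, so it lies in $U$. Hence $\ell(aw+b)$ belongs to $A\otimes\mathbb F$ and has negative order, so it vanishes. Then $b\in U\cap N=0$. Thus $aw\in\ker\ell$, which proves the claim. Since $1\in\ker\ell$, we obtain

$$\mathbb F[U]\subset V.\tag{5.1}$$

*Part 1.* Let $m\ge3$ be the least positive element of $S$. We check that the small elements generate $S$. Let $\mathrm{Ap}$ be the set of the $m$ elements $j\in S$ with $j-m\notin S$. It contains every minimal generator other than $m$, and by symmetry it is invariant under $j\mapsto F+m-j$.

Since $m\ge3$, the element $F+m$ is a sum of two nonzero elements of $\mathrm{Ap}$, so it is not a minimal generator. Every other nonzero $j\in\mathrm{Ap}$ satisfies $j>m$ and $F+m-j>m$, that is, $m<j<F$. So all minimal generators are small.

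The two sides of (5.1) therefore have the same orders, and they coincide. Thus $V$ is a ring, and (3.1) shows that all currents are constant.

*Part 2.* Take $s=2$. The $b_j$ lie in $N\cap(A_{\le1}\otimes\mathbb F)$. This space has dimension at most one, because $\dim A_{\le1}\le2$ and $1\notin N$.

So the matrix $\operatorname{res}(\Omega v_kb_j)$ has rank at most one. By (3.3) it is skew-symmetric, and hence zero. This means that $b_j\in V^*$, so $b_j\in U\cap N=0$. By (3.2), $v_2$ is constant and $v_2W\subset W$. Now choose $z$ so that $v_2=z^2$.

Conversely, if $z^2W\subset W$, then $A=\mathbb C[z^2]$ satisfies both conditions of Theorem 4.3. $\square$

In part 2 one has $W=\mathbb C[z^2]\oplus\mathbb C[z^2]\,y$, where $y=z^{2g+1}+\dots$ is an arbitrary series. The deformation is trivial exactly when $y^2\in W$. With $\tau=x^{2g+1}$, the system (1.2) contains the equations

$$\partial_2\psi=z^2\psi,\qquad\partial_\tau^2\psi=\alpha(x,z^2)\,\partial_\tau\psi+\beta(x,z^2)\,\psi,\tag{5.2}$$

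where $\alpha$ and $\beta$ are polynomials in $z^2$, $\deg\alpha\le g$, and $\beta$ is monic of degree $2g+1$. Up to a gauge transformation, this is the energy-dependent Schrödinger problem of the hidden KdV hierarchy [7]. Here the reduction follows from the QCS and is not imposed.

## 6. Conclusion

The connection between the QCS and the unconstrained KP hierarchy found in [2] persists exactly for the ordinary semigroups. For every other semigroup the QCS forces a spectral curve to exist. For Gorenstein algebras the list is explicit:

- $S=\mathbb Z_{\ge0}$ gives the KP hierarchy;
- $S=\langle2,3\rangle$ gives its first hidden version;
- $S=\langle2,2g+1\rangle$, $g\ge2$, gives the hidden KdV hierarchies;
- all remaining symmetric semigroups have only trivial deformations.

For non-symmetric semigroups, Theorem 4.3 reduces the problem to linear spaces of finite matrices of bounded rank, which we have not enumerated. The proofs use $\hbar\ne0$ and do not apply to coisotropic deformations. They also use the fact that $K$ is a field, so curves with several places at infinity require a separate treatment.
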